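\documentclass[11pt]{amsart}

\def\R{{\mathbb {R}}}
\def\A{{\mathcal {A}}}
\newcommand{\ve}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\Lip}{\operatorname{Lip}_c}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lema}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[teo]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Extremals for the critical trace inequality]{A short proof of the existence of extremals for the critical Sobolev trace inequality with variable exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fern\'andez Bonder, Saintier and Silva proved that the best constant in the critical Sobolev trace inequality with variable exponents is attained when it lies strictly below the smallest localized constant. We give a short proof of this theorem by cutting a minimizing sequence at a fixed height. The proof uses neither the concentration--compactness principle nor the Brezis--Lieb lemma, and it only needs continuous exponents and a Lipschitz domain.
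\end{abstract}

\maketitle

\section{Introduction}

Sobolev spaces with variable exponent are the natural setting for energies whose growth changes from point to point, such as those used for electrorheological fluids \cite{Ru} and in image restoration \cite{CLR}. Their theory is developed in \cite{DHHR}, and Section 2 recalls the few facts that we use.

\medskip

Let $\Omega\subset\R^N$, $N\ge2$, be a bounded Lipschitz domain. We write $f^-$ and $f^+$ for the infimum and the supremum of a function $f$, and we consider exponents $p\in C(\bar\Omega)$ and $r\in C(\p\Omega)$ with
\begin{equation}\label{standing}
1<p^-\le p^+<N,\qquad 1\le r(x)\le p_*(x):=\frac{(N-1)p(x)}{N-p(x)}.
\end{equation}
If $r<p_*$ everywhere, the trace immersion $W^{1,p(x)}(\Omega)\hookrightarrow L^{r(x)}(\p\Omega)$ is compact \cite{Fan} and its best constant is attained. Compactness may be lost when the critical set
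$$
\A_T:=\{x\in\p\Omega\colon r(x)=p_*(x)\}
$$
is not empty, and this is the case of interest here.

For a constant exponent $q\in(1,N)$, the threshold for compactness is the half-space constant
$$
\bar K(N,q)^{-1}=\inf_{\phi\in C_c^\infty(\R^N)}\frac{\|\nabla\phi\|_{L^q(\R^N_+)}}{\|\phi\|_{L^{q_*}(\p\R^N_+)}},
$$
whose extremals were found by Escobar \cite{Escobar} for $q=2$ and by Nazaret \cite{Nazaret} in general. Fern\'andez Bonder and Rossi \cite{FBR} showed that the critical trace constant of $\Omega$ is attained if it is smaller than $\bar K(N,q)^{-1}$. For variable exponents, Fern\'andez Bonder, Saintier and Silva obtained a criterion of this kind, first for the immersion $W^{1,p(x)}_0(\Omega)\hookrightarrow L^{q(x)}(\Omega)$ in \cite{FBSS1} and then for traces in \cite{FBSS}.

\medskip

To state their result, fix a closed set $\Gamma\subset\p\Omega$, $\Gamma\ne\p\Omega$, which may be empty. Let $W^{1,p(x)}_\Gamma(\Omega)$ be the closure in $W^{1,p(x)}(\Omega)$ of the smooth functions on $\bar\Omega$ that vanish near $\Gamma$, and put
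\begin{equation}\label{defT}
T=T(p(\cdot),r(\cdot),\Omega,\Gamma):=\inf_{v\in W^{1,p(x)}_\Gamma(\Omega)}\frac{\|v\|_{W^{1,p(x)}(\Omega)}}{\|v\|_{L^{r(x)}(\p\Omega)}},
\end{equation}
with Luxemburg norms. The localized constants are
$$
\bar T_x:=\sup_{\ve>0}T\big(p(\cdot),r(\cdot),\Omega\cap B_\ve(x),\bar\Omega\cap\p B_\ve(x)\big),\qquad \bar T:=\inf_{x\in\A_T}\bar T_x.
$$
The main result of \cite{FBSS} (Theorems 5.4 and 5.6 there) concerns exponents whose modulus of continuity $\omega$ satisfies
\begin{equation}\label{log}
\omega(\lambda)\ln\lambda\to0\quad\text{as }\lambda\to0+.
\end{equation}
It has two parts. First, if $\Omega$ is of class $C^2$, then
\begin{equation}\label{chain}
T\le\bar T\le\inf_{x\in\A_T}\bar K(N,p(x))^{-1}.
\end{equation}
Second, if $\Omega$ is of class $C^1$ and $p^+<r^-$, then
\begin{equation}\label{criterion}
T<\bar T\quad\Longrightarrow\quad\text{the infimum \eqref{defT} is attained.}
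\end{equation}
Two conventions are implicit in these statements and are used in their proofs. One is $p^->1$, which gives weak compactness. The other, needed only for the first inequality in \eqref{chain}, is that the critical points lie outside $\Gamma$. That inequality can fail without it, see Remark \ref{gamma}.

The bounds \eqref{chain} come from a rescaling, and the difficulty lies in \eqref{criterion}. The only earlier proof of \eqref{criterion} that we know is the one in \cite{FBSS}. It starts from the critical trace theorem of \cite{Fan} and adapts to the boundary the variable exponent version \cite{FBS,Fu} of Lions' concentration--compactness principle \cite{Lions}. It then reduces the limit measures to a single atom by the convexity method of \cite{LPT}, and finally excludes that atom.

\medskip

We give a proof that needs none of these steps. The starting point is that, when $p^+\le r^-$, a trace inequality between norms implies a \emph{linear} inequality between modulars, and linear inequalities can be added. We cut a minimizing sequence at height $k$ and add the inequalities for the two pieces. The lower piece is bounded, so it passes to the limit. The upper piece is small in $L^{p(x)}(\Omega)$, so it obeys the trace inequality with almost the better constant $\bar T$. If $m\le1$ is the boundary mass of the weak limit, the outcome is
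$$
m+c(1-m)\le1\qquad\text{for some }c>1,
$$
and so $m=1$. Besides elementary properties of the spaces, we only use the classical immersions with constant exponents. The argument also gives slightly more: \eqref{criterion} holds in Lipschitz domains, without \eqref{log}, and with $p^+\le r^-$.

The ingredients have a history. Deducing existence from a strict inequality and an almost sharp estimate with a compact remainder goes back to Aubin \cite{Aubin}; see also \cite{BN}. Cutting along level sets is Maz'ya's truncation method \cite{Mazya}. Averaging over the translates of a cut-off function is known to us from \cite{CLY}. The comparison of modulars through $p^+$ and $r^-$ is taken from the proof of \cite[Theorem 5.5]{FBSS}, and the rescaling that gives \eqref{chain} is that of \cite[Lemma 5.1]{FBSS}.

For constant exponents there are other proofs of existence that avoid limit measures. De Valeriola and Willem \cite{VW} prove that the gradients of a Palais--Smale sequence converge almost everywhere, and then apply the Brezis--Lieb lemma \cite{BL}. Closest to us, Dietze and Nam \cite{DN} treat the Sobolev inequality in $\R^N$. They average over translates of a cut-off in the proof of their Lemma 2, as we do in Proposition \ref{small}, and they combine this with a dichotomy argument on annuli and the Brezis--Lieb lemma. Here the cut in height does the work of both, and no convergence of the gradients beyond weak convergence is needed.

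\subsection*{Organization of the paper}
Section 2 fixes the notation and recalls standard facts. Section 3 contains the trace inequalities in modular form. In Section 4 we prove the bounds \eqref{chain} (Theorem \ref{bounds}) and the criterion \eqref{criterion} (Theorem \ref{existence}).

\section{Preliminaries on variable exponent spaces}

From now on $\Omega$ is a bounded Lipschitz domain and $p,r$ are continuous and satisfy \eqref{standing}. We use the modulars
$$
\rho_p(v)=\int_\Omega|v|^{p(x)}\,dx,\qquad \rho_{1,p}(v)=\rho_p(v)+\rho_p(|\nabla v|),\qquad \rho_r(v)=\int_{\p\Omega}|v|^{r(x)}\,dS.
$$
Each of them defines a norm by $\|v\|=\inf\{\lambda>0\colon\rho(v/\lambda)\le1\}$. These are the norms $\|\cdot\|_p$, $\|\cdot\|_{1,p}$ and $\|\cdot\|_r$ of $L^{p(x)}(\Omega)$, $W^{1,p(x)}(\Omega)$ and $L^{r(x)}(\p\Omega)$. The following facts are in \cite{KR} and \cite[Chapters 3 and 8]{DHHR}.

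\begin{prop}\label{basic}
Let $\rho$ be one of these modulars, with exponent $q$ and norm $\|\cdot\|$. Then $\rho(v)\le1$ if and only if $\|v\|\le1$, and in this case
$$
\|v\|^{q^+}\le\rho(v)\le\|v\|^{q^-}.
$$
On a set of finite measure, $L^{q_2(x)}\hookrightarrow L^{q_1(x)}$ whenever $q_1\le q_2$. The space $W^{1,p(x)}(\Omega)$ is reflexive.
\end{prop}

For a constant $a\in(1,N)$, the space $W^{1,a}(\Omega)$ is immersed continuously in $L^{a_*}(\p\Omega)$, and compactly in $L^1(\p\Omega)$ and in $L^b(\Omega)$ for $1\le b<Na/(N-a)$; see \cite[Chapter 2]{Necas}. Traces are understood through the inclusion $W^{1,p(x)}(\Omega)\subset W^{1,p^-}(\Omega)$. We record a well-known consequence.

\begin{lema}\label{rellich}
A bounded sequence in $W^{1,p(x)}_\Gamma(\Omega)$ has a subsequence that converges to some $u\in W^{1,p(x)}_\Gamma(\Omega)$ weakly in this space, strongly in $L^{p(x)}(\Omega)$, and almost everywhere on $\p\Omega$.
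\end{lema}

\begin{proof}
Reflexivity gives the weak limit, and the traces converge in $L^1(\p\Omega)$. Near each point of $\bar\Omega$ we have $a\le p\le b$ for constants with $b<Na/(N-a)$. A partition of unity and the compactness of $W^{1,a}(\Omega)\hookrightarrow L^b(\Omega)$ then give the convergence in $L^{p(x)}(\Omega)$.
\end{proof}

One notation will cover all the trace constants. For an open set $U\subset\R^N$, let $\Lip(U)$ be the set of Lipschitz functions on $\R^N$ with compact support in $U$, and let
$$
T(U):=\inf\Big\{\frac{\|v\|_{1,p}}{\|v\|_r}\colon v\in\Lip(U),\ \|v\|_r\ne0\Big\},\qquad\inf\emptyset=+\infty.
$$
The norms are still taken over $\Omega$ and $\p\Omega$. Clearly $T(U)\le T(U')$ if $U'\subset U$. Moreover,
\begin{equation}\label{same}
T=T(\R^N\setminus\Gamma),\qquad\bar T_x=\sup_{\ve>0}T(B_\ve(x)).
\end{equation}
Indeed, the spaces in the definitions of $T$ and $\bar T_x$ are the closures of the restrictions of $C_c^\infty(U)$, with $U=\R^N\setminus\Gamma$ and $U=B_\ve(x)$ respectively. They contain $\Lip(U)$, because the mollifications of a Lipschitz function converge in $W^{1,p^+}$. An inequality $t\|v\|_r\le\|v\|_{1,p}$ passes from $\Lip(U)$ to the closure by Fatou's lemma, since the traces converge almost everywhere along a subsequence. So the infima agree.

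\section{The Sobolev trace inequality in modular form}

We first check that the localized constant is infinite outside the critical set.

\begin{lema}\label{subcritical}
If $x\in\p\Omega\setminus\A_T$, then $T(B_\ve(x))\to\infty$ as $\ve\to0$.
\end{lema}

\begin{proof}
Choose constants $a\in(1,N)$ and $b<a_*$ such that $a\le p$ and $r\le b$ near $x$. Let $h_\ve$ be the surface measure of $\p\Omega\cap B_\ve(x)$, raised to the power $1/b-1/a_*>0$. For small $\ve$ and $v\in\Lip(B_\ve(x))$, H\"older's inequality and the classical trace inequality give
$$
\|v\|_r\le C\|v\|_{L^b(\p\Omega)}\le Ch_\ve\|v\|_{L^{a_*}(\p\Omega)}\le C'h_\ve\|v\|_{W^{1,a}(\Omega)}\le C''h_\ve\|v\|_{1,p},
$$
with constants independent of $\ve$. Finally, $h_\ve\to0$.
\end{proof}

The next lemma is the only place where the hypothesis $p^+\le r^-$ enters.

\begin{lema}\label{linear}
Assume that $p^+\le r^-$, and let $t\ge0$ be a real number with $t\le T(U)$. Then
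$$
\rho_r(tv)\le\rho_{1,p}(v)\qquad\text{for all }v\in\Lip(U)\text{ with }\rho_{1,p}(v)\le1.
$$
\end{lema}

\begin{proof}
We have $\|tv\|_r\le\|v\|_{1,p}\le1$. By Proposition \ref{basic},
$$
\rho_r(tv)\le\|tv\|_r^{r^-}\le\|v\|_{1,p}^{p^+}\le\rho_{1,p}(v).\qedhere
$$
\end{proof}

Averaging this inequality over small balls removes the restriction on the support, for functions that are small in $L^{p(x)}(\Omega)$.

\begin{prop}\label{small}
Assume that $p^+\le r^-$. Given $0<t<\bar T$ and $\ve>0$, there is $\sigma>0$ such that
$$
\rho_r(tw)\le\rho_{1,p}(w)+\ve
$$
for all $w\in\Lip(\R^N)$ with $\rho_{1,p}(w)\le1$ and $\|w\|_p\le\sigma$.
\end{prop}

\begin{proof}
Write $t=\theta^{N+1}s$ with $0<\theta<1$ and $s<\bar T$. By \eqref{same} and Lemma \ref{subcritical}, every point of $\p\Omega$ is the center of a ball $U$ with $T(U)>s$. As $\p\Omega$ is compact, there is $\delta>0$ such that each ball of radius $\delta$ either lies in one of these balls or misses $\p\Omega$. In both cases,
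$$
T(B_\delta(z))\ge s\qquad\text{for all }z\in\R^N.
$$

Take $\eta\in C_c^\infty(B_\delta(0))$ with $0\le\eta\le\theta$ and $\eta=\theta$ on $B_{\theta\delta}(0)$, and put $w_z=\eta(\cdot-z)w$. With $L=\|\nabla\eta\|_\infty/(1-\theta)$ we have $|\nabla w_z|\le\theta|\nabla w|+(1-\theta)L|w|$. Hence, by convexity,
$$
|\nabla w_z|^{p(x)}+|w_z|^{p(x)}\le g:=\theta|\nabla w|^{p(x)}+C|w|^{p(x)},\qquad C=1+(1+L)^{p^+}.
$$
Let $\sigma=\min\{1-\theta,\ve\}/C$. Since $\rho_p(w)\le\|w\|_p\le\sigma$, we get
$$
\int_\Omega g\,dx\le\min\{1,\ \rho_{1,p}(w)+\ve\}.
$$
In particular $\rho_{1,p}(w_z)\le1$, so Lemma \ref{linear} applies with $U=B_\delta(z)$ and gives
$$
\int_{\p\Omega\cap B_{\theta\delta}(z)}|\theta sw|^{r(x)}\,dS\le\rho_r(sw_z)\le\rho_{1,p}(w_z)\le\int_{\Omega\cap B_\delta(z)}g\,dx.
$$
Integrate in $z\in\R^N$ and divide by $|B_\delta|$. By Fubini's theorem, $\theta^N\rho_r(\theta sw)\le\int_\Omega g\,dx$. This is the claim, because $r\ge1$ implies $\rho_r(tw)\le\theta^N\rho_r(\theta sw)$.
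\end{proof}

\section{Existence of extremals in the critical case}

We begin with the bounds for the constants. They are not used in the proof of existence.

\begin{teo}\label{bounds}
Let $\Omega$ be of class $C^1$, and let the modulus of continuity of $p$ and $r$ satisfy \eqref{log}. Then $\bar T_x\le\bar K(N,p(x))^{-1}$ for every $x\in\A_T$, and $T\le\bar T_x$ for every $x\in\A_T\setminus\Gamma$. Thus the second inequality in \eqref{chain} always holds, and the first holds if $\A_T\cap\Gamma=\emptyset$.
\end{teo}

\begin{proof}
If $x\notin\Gamma$, then $B_\ve(x)\subset\R^N\setminus\Gamma$ for small $\ve$, so $T\le\bar T_x$ by \eqref{same}.

For the other bound, take $x=0\in\A_T$ and write $p_0=p(0)$, $r_0=r(0)$. After a rotation, $\Omega$ is given near $0$ by $x_N>\psi(x')$, where $\psi\in C^1$, $\psi(0)=0$ and $\nabla\psi(0)=0$. For $\phi\in C_c^\infty(\R^N)$ with nonzero trace on $\p\R^N_+$, let
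$$
\phi_\lambda(x)=\lambda^{1-N/p_0}\phi(x/\lambda)=\lambda^{-(N-1)/r_0}\phi(x/\lambda).
$$
For every $\tau>0$, the change of variables $x=\lambda y$ gives
\begin{align*}
\rho_{1,p}(\tau\phi_\lambda)&=\int_{\Omega/\lambda}\lambda^{N(1-p(\lambda y)/p_0)}\big(|\tau\nabla\phi|^{p(\lambda y)}+|\tau\lambda\phi|^{p(\lambda y)}\big)\,dy,\\
\rho_r(\tau\phi_\lambda)&=\int_{\p\Omega/\lambda}\lambda^{(N-1)(1-r(\lambda y)/r_0)}|\tau\phi|^{r(\lambda y)}\,dS.
\end{align*}
Let $\lambda\to0$. By \eqref{log}, the two leading powers of $\lambda$ tend to $1$ uniformly on the support of $\phi$. There, $\p\Omega/\lambda$ is the graph of $\psi(\lambda y')/\lambda$, which tends to $0$ in $C^1_{\rm loc}$. By dominated convergence,
$$
\rho_{1,p}(\tau\phi_\lambda)\to\big(\tau\|\nabla\phi\|_{L^{p_0}(\R^N_+)}\big)^{p_0},\qquad\rho_r(\tau\phi_\lambda)\to\big(\tau\|\phi\|_{L^{r_0}(\p\R^N_+)}\big)^{r_0}.
$$
Since $\tau$ is arbitrary, $\|\phi_\lambda\|_{1,p}\to\|\nabla\phi\|_{L^{p_0}(\R^N_+)}$ and $\|\phi_\lambda\|_r\to\|\phi\|_{L^{r_0}(\p\R^N_+)}$. For each $\ve>0$ we have $\phi_\lambda\in\Lip(B_\ve(0))$ when $\lambda$ is small. Taking the infimum over $\phi$, we obtain $T(B_\ve(0))\le\bar K(N,p_0)^{-1}$, and \eqref{same} concludes the proof.
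\end{proof}

\begin{remark}\label{gamma}
The restriction $x\notin\Gamma$, which is also made in the proof of \cite[Lemma 5.1]{FBSS}, cannot be dropped. Suppose that $\A_T\neq\emptyset$ and that there is a point $y\in\p\Omega\setminus\A_T$, and let $\Gamma=\p\Omega\setminus B_\ve(y)$. Fix a cut-off $\chi$ with small support and equal to $1$ near $y$. For small $\ve$ and $v\in\Lip(\R^N\setminus\Gamma)$, the functions $v$ and $\chi v$ have the same trace, which is supported in $B_\ve(y)$. The estimate in the proof of Lemma \ref{subcritical}, applied to $\chi v$, shows that $T\to\infty$ as $\ve\to0$. But $\bar T$ is finite and does not depend on $\Gamma$.
\end{remark}

We now prove the main result. Here $\Gamma$ is allowed to meet $\A_T$.

\begin{teo}\label{existence}
Let $\Omega$ be a bounded Lipschitz domain and let $\Gamma\subset\p\Omega$ be closed. Let $p$ and $r$ be continuous exponents that satisfy \eqref{standing} and $p^+\le r^-$. If $T<\bar T$, then $T>0$ and the infimum \eqref{defT} is attained.
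\end{teo}

\begin{proof}
By \eqref{same} there are $u_n\in\Lip(\R^N\setminus\Gamma)$ with $\|u_n\|_{1,p}=1$ and $T_n:=1/\|u_n\|_r\to T$. Replacing $u_n$ by $|u_n|$, we assume that $u_n\ge0$. Thus
$$
\rho_{1,p}(u_n)=1=\rho_r(T_nu_n).
$$
Pass to a subsequence that converges to some $u$ as in Lemma \ref{rellich}. Then $\|u\|_{1,p}\le1$, and $m:=\rho_r(Tu)\le1$ by Fatou's lemma. It suffices to show that $m=1$, for then $T>0$ and $\|u\|_r=1/T$, so that $u$ is an extremal.

Fix $c>1$ and $t$ with $c^2T<t<\bar T$. Let $\ve>0$ and take $\sigma$ from Proposition \ref{small}. Let $k>0$ be so large that $\|(u-k)_+\|_p<\sigma$, and split $u_n=v_n+w_n$ with
$$
v_n=\min\{u_n,k\},\qquad w_n=(u_n-k)_+.
$$
Both pieces belong to $\Lip(\R^N\setminus\Gamma)$. Their gradients are the restrictions of $\nabla u_n$ to two disjoint sets, and $v_n^{p(x)}+w_n^{p(x)}\le u_n^{p(x)}$. Hence $\rho_{1,p}(v_n)+\rho_{1,p}(w_n)\le1$. Also, $w_n\to(u-k)_+$ in $L^{p(x)}(\Omega)$, so $\|w_n\|_p\le\sigma$ for large $n$. We apply Lemma \ref{linear} to $v_n$ and Proposition \ref{small} to $w_n$, and add:
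\begin{equation}\label{sum}
\rho_r(Tv_n)+\rho_r(tw_n)\le1+\ve.
\end{equation}

Let $M=ck/(c-1)$. Where $u_n>M$ we have $cw_n\ge u_n$. For large $n$ we also have $t\ge c^2T_n$, and so $tw_n\ge cT_nu_n$ on that set. Therefore
$$
\rho_r(tw_n)\ge c\int_{\p\Omega\cap\{u_n>M\}}(T_nu_n)^{r(x)}\,dS\ge c\big(1-\rho_r(T_n\min\{u_n,M\})\big).
$$
Insert this in \eqref{sum} and let $n\to\infty$. Only bounded functions are left, so dominated convergence and the inequality $\rho_r(T\min\{u,M\})\le m$ give
$$
\rho_r(T\min\{u,k\})+c(1-m)\le1+\ve.
$$
Letting $k\to\infty$ and then $\ve\to0$, we find $m+c(1-m)\le1$. Since $c>1$ and $m\le1$, this forces $m=1$.
\end{proof}

\end{document}
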